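\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\dt}{\partial_t}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\Wo}{W_{\rm open}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}

\title{Analytic Force-Free Arcades with More Energy than the Open Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Abstract}

We construct real analytic, finite energy, force-free magnetic fields outside a ball which converge to a given open field with an equatorial current sheet. Each is a single bipolar arcade, with no null points, current sheets or detached flux. We determine the limiting twist of the field lines and the first order term in the energy. For an explicit family of open fields this term is positive. The Aly--Sturrock bound therefore fails for analytic arcades.

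\section{Introduction}

How much energy a force-free magnetic field can store is a basic question in the theory of the solar corona. The reference configuration is the open field. It has the same normal component on the boundary as the given field, all of its lines reach infinity, and its current is confined to sheets. Aly \cite{A84} conjectured that the open field has the larger energy. Aly \cite{A91} and Sturrock \cite{S} later gave supporting arguments for fields whose lines are anchored on the boundary.

The standard test case is a sheared axisymmetric arcade outside a ball. The computations of Miki\'c and Linker \cite{ML} for such arcades are consistent with the bound. Exact solutions are available in the self-similar class of Low and Lou \cite{LL}. Within that class Lynden-Bell and Boily \cite{LB} found that the field opens, after a finite twist, into a split monopole.

Energies above the bound have been found numerically in other configurations. Those of Flyer, Fornberg, Thomas and Low \cite{FFTL}, who used the same power nonlinearity as we do, and of Wolfson, Larson and Lionello \cite{WLL} contain detached flux ropes. Those of Choe and Cheng \cite{CC} consist of interwound flux systems separated by current sheets. These computations do not decide the question for a smooth field with the topology of a single arcade. Smoothness is a substantial constraint here. At a current sheet only the magnetic pressures on the two sides need agree, whereas a smooth layer must be supported by field lines which run along it and return to the boundary.

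In this paper we resolve the current sheet of an open field into such a layer. No self-similarity is assumed. Apart from symmetry and regularity, the only condition is that $r|B|$ decrease along the sheet. The resulting fields are analytic arcades, and the sign of an explicit integral determines whether their energy lies above or below the bound. Both signs occur. The excess we obtain is small, and we make no claim about stability. Nor do we decide the question for the pure dipole boundary flux or for arcades in a half-space.

The linearized equation has a rapidly oscillating mode along the layer. Separating this mode, and compensating for the resulting losses by a high order approximation, are ideas from the work of Malchiodi and Montenegro \cite{MM} and del Pino, Kowalczyk and Wei \cite{DKW} on concentration along curves. In our setting the mode can be integrated inward from infinity, and no nonresonance condition is needed.

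Section \ref{equation} reduces the problem to a scalar equation and introduces an approximate solution. Section \ref{linear} inverts the linearized operator. The arcades are constructed in Section \ref{existence}, and their energy is compared with that of the open field in Section \ref{energy}.

\section{The Axisymmetric Equation}
\label{equation}

Let $(r,\theta,\varphi)$ be spherical coordinates, $\Omega=\{r>1\}$, and put
\[ t=\log r,\qquad \mu=\cos\theta,\qquad \rho=r\sin\theta . \]
A field $B$ on $\Omega$ is force-free if
\begin{equation}
(\nabla\times B)\times B=0,\qquad \nabla\cdot B=0. \label{ff}
\end{equation}
Let $\phi_B$ be the harmonic function in $\Omega$ which vanishes at infinity and satisfies $-\partial_r\phi_B=|B_r|$ on $\partial\Omega$. The open field of $B$ is obtained from $-\nabla\phi_B$ by reversing the lines rooted where $B_r<0$. The two energies are therefore
\[ W(B)=\frac12\int_\Omega|B|^2,\qquad \Wo(B)=\frac12\int_\Omega|\nabla\phi_B|^2, \]
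and the Aly--Sturrock bound is the inequality $W(B)\le\Wo(B)$.

We call a smooth axisymmetric field an {\em arcade} if it has no zeros, $B_r$ has the sign of $\mu$ throughout $\overline\Omega$, and every field line off the axis rises from the northern hemisphere to the equatorial plane and then descends to the southern hemisphere.

The field $B=\nabla\psi\times\nabla\varphi+F(\psi)\nabla\varphi$, with $\psi=\psi(t,\mu)$, has components
\begin{equation}
B_r=-\frac{\psi_\mu}{r^2},\qquad B_\theta=-\frac{\psi_t}{r\rho},\qquad B_\varphi=\frac{F(\psi)}{\rho}. \label{comp}
\end{equation}
It satisfies \eqref{ff} when $\psi$ solves the Grad--Shafranov equation
\begin{equation}
\psi_{tt}-\psi_t+(1-\mu^2)\psi_{\mu\mu}+r^2F(\psi)F'(\psi)=0. \label{gs}
\end{equation}
For a large integer $N$ we take
\[ \eps=\frac1N,\qquad F(\psi)=\Big(\frac N{N+1}\Big)^{1/2}\psi^{N+1},\qquad \psi=e^{-\eps t}U . \]
With $b=1+2\eps$ and $f(U)=NU^{2N+1}$, equation \eqref{gs} becomes
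\begin{equation}
\G(U):=U_{tt}-bU_t+\eps(1+\eps)U+(1-\mu^2)U_{\mu\mu}+f(U)=0. \label{main}
\end{equation}
We look for solutions which are even in $\mu$ and vanish at $\mu=\pm1$.

The limiting open field will be $-\sgn(\mu)\nabla\phi$. We assume that $\phi$ is harmonic in a neighborhood of $\overline\Omega$, axisymmetric and even in $\mu$, and that
\begin{equation}
\phi_r<0\ \text{ in }\overline\Omega,\qquad r\phi\to1\ \text{ as }r\to\infty. \label{H1}
\end{equation}
Set
\[ \beta(t,\mu)=-r^2\phi_r,\qquad \kappa(t)=\beta(t,0),\qquad h(t)=e^{-t}\kappa(t)=-\dt\phi(t,0). \]
Thus $h$ is $r$ times the field strength beside the sheet. Our remaining assumption is
\begin{equation}
h'(t)<0\quad\text{for }t\ge0. \label{H2}
\end{equation}

The function $\beta$ is positive and satisfies $\int_0^1\beta\,d\mu=1$. It tends to $1$ exponentially as $t\to\infty$, with all derivatives. It is convenient to work on the whole $t$-axis. Fix a small $t_0>0$, leave $\beta$ unchanged for $t\ge-2t_0$, and use a smooth convex combination to make it equal to $1$ for $t\le-3t_0$. Then
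\[ \psi_0=\int_{|\mu|}^1\beta\,d\mu'=1-\kappa|\mu|+O(|\mu|^3) \]
solves \eqref{gs} with $F=0$ for $t\ge-2t_0$, $\mu\ne0$.

Let $y=\mu/\eps$. Choose an even cutoff $\eta\in C_0^\infty(-1,1)$, equal to $1$ for $|\mu|\le\frac12$, and define
\begin{equation}
U_0=\psi_0+\eps\,\eta(\mu)\Big(\log2\kappa-\log\big(1+e^{-2\kappa|y|}\big)\Big). \label{U0}
\end{equation}
The corners at $\mu=0$ cancel. In fact $U_0$ is of class $C^2$, and for $|\mu|\le\frac12$
\begin{equation}
U_0=1+\eps\log(\kappa\sech\kappa y)+O(|\mu|^3). \label{inner}
\end{equation}

From now on $c$ and $C$ are positive constants independent of $\eps$ and $t$. They may depend on the number of derivatives taken. By \eqref{inner} and the bound $|U_0|\le1+C\eps-c|\mu|$,
\[ f(U_0)=\eps^{-1}\kappa^2\sech^2\kappa y+O(e^{-c|y|}), \]
and the same remainder estimate holds after differentiation in $t$. The leading term cancels against the second derivative of the last logarithm in \eqref{U0}. Hence
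\begin{equation}
|\dt^i\G(U_0)|\le C(1-\mu^2)\big(\eps+e^{-c|y|}\big),\qquad t\ge-2t_0. \label{res}
\end{equation}

\section{The Linearized Problem}
\label{linear}

Let $H$ be the space of even functions in $L^2((-1,1),d\mu/(1-\mu^2))$, with inner product $\ip\cdot\cdot$. Let $E$ be the space of even functions in $H_0^1(-1,1)$, normed by
\[ \|v\|_E^2=\int v_\mu^2\,d\mu+\eps^{-1}v(0)^2 . \]
Integrating from $0$ or from $\pm1$ gives
\begin{equation}
|v(\mu)|\le C(\eps+|\mu|)^{1/2}(1-\mu^2)^{1/2}\|v\|_E. \label{point}
\end{equation}
In particular the embeddings $E\subset H\subset E^*$ are bounded uniformly in $\eps$. For functions of $t\in\RR$ with values in a space $X$ we write
$[v]_X=\sup_\tau\|v\|_{L^2((\tau,\tau+1);X)}$,
omitting $X$ when it is $\RR$, and we put
\[ \|v\|_j=\sum_{i\le j}\big([\dt^iv]_E+[\dt^{i+1}v]_H\big),\qquad
\|g\|_{*,j}=\sum_{i\le j}[\dt^ig]_{E^*}. \]
Note that $\sup_t\|\dt^iv\|_E\le C\|v\|_{i+1}$.

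Throughout this section $\eps$ is small and $U$ satisfies
\begin{equation}
\|U-U_0\|_j\le C\eps\quad\text{for every }j. \label{adm}
\end{equation}
By \eqref{point} we have $|U|\le1+C\eps-c|\mu|$, and $|\dt^iU|\le C(\eps+|\mu|)$ for $i\ge1$. It follows that
\begin{equation}
|\dt^if^{(l)}(U)|\le C\eps^{-1-l}e^{-c|y|}. \label{fbound}
\end{equation}
Also $\eps^2f'(U)\to2\kappa^2\sech^2\kappa y$ as $\eps\to0$, together with its $t$-derivative, uniformly in $t$ and locally uniformly in $y$. The linearization of \eqref{main} at $U$ is
\[ L=\dt^2-b\,\dt-A(t),\qquad A(t)=-(1-\mu^2)\partial_\mu^2-f'(U)-\eps(1+\eps). \]
The operator $A(t)$ is self-adjoint in $H$, with form domain $E$ and compact resolvent.

\begin{lemma}\label{spec}
The lowest eigenvalue of $A(t)$ has the form $-k(t)^2$, where $\eps k-\kappa\to0$ in $C^1(\RR)$ and all derivatives of $\eps k$ are bounded. The positive eigenfunction $Z(t)$ with $\|Z\|_H=1$ satisfies
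\begin{equation}
\eps\|\dt^iZ\|_E+\|\dt^iZ\|_H+\eps^{-1}\|\dt^iZ\|_{E^*}\le C. \label{Z}
\end{equation}
Moreover $\ip{Aw}w\ge c\|w\|_E^2$ whenever $w\in E$ and $\ip wZ=0$.
\end{lemma}

\noindent{\bf Proof.}
In the variable $y$ the limit of $\eps^2A$ is $-\partial_y^2-2\kappa^2\sech^2\kappa y$. Its ground state is $\sech\kappa y$, with eigenvalue $-\kappa^2$. The trial function $\eta\sech\kappa y$ and \eqref{fbound} show that $\kappa-o(1)\le\eps k\le C$.

Fix a small $\gamma>0$. If $(A+k^2)u=g$, testing with $e^{2\gamma|y|}u$ and using \eqref{fbound} gives
\begin{equation}
\eps\|u\|_E+\|e^{\gamma|y|}u\|_H\le C\|u\|_H+C\eps^2\|e^{\gamma|y|}g\|_H. \label{agmon}
\end{equation}
Thus the functions $\eps^{1/2}Z(t,\eps y)$, extended by zero, are precompact in $L^2(dy)$. Along any sequence $\eps\to0$ for which $\kappa(t)$ converges, every limit is a nonnegative eigenfunction of the limiting operator, and so is its ground state. This proves that $\eps k-\kappa\to0$ uniformly. The formula $(k^2)'=\ip{\dt(f'(U))Z}Z$ gives the convergence of the derivative.

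Next differentiate $(A+k^2)Z=0$ and $\|Z\|_H=1$ repeatedly in $t$. On $Z^\perp$ the inverse of $A+k^2$ has norm at most $k^{-2}$, by the last assertion of the lemma, which is proved independently below. Induction using \eqref{fbound} and \eqref{agmon} then bounds the derivatives of $\eps k$ and the quantities $\eps\|\dt^iZ\|_E+\|e^{\gamma|y|}\dt^iZ\|_H$. Since $\|e^{-\gamma|y|}v\|_H\le C\eps\|v\|_E$ by \eqref{point}, we obtain \eqref{Z}.

Suppose the last assertion fails. Along a sequence $\eps\to0$ there are then times $t$ and functions $w\perp Z$ with $\|w\|_E=1$ and $\limsup\ip{Aw}w\le0$. We may assume that $\kappa(t)$ converges and, after rescaling $y$, that its limit is $1$. A subsequence of $\eps^{-1/2}w(\eps y)$ converges locally uniformly to an even function $w_*$, and the derivatives converge weakly in $L^2$. By \eqref{point} and \eqref{fbound} the potential terms converge. Therefore $w_*\ne0$, since otherwise $\ip{Aw}w\to1$, and
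\[ \int w_*\sech y\,dy=0,\qquad
q(w_*):=\int\big(w_*'^2-2w_*^2\sech^2y\big)dy\le0 . \]
Put $u=w_*-w_*(0)\sech y$. Orthogonality and $q(\sech)=-2$ give $q(w_*)=q(u)+2w_*(0)^2$. Since $u(0)=0$ and $\tanh''=-2\sech^2\tanh$, an integration by parts on each half-line yields
\[ q(u)=\int\Big(u'-\frac{\sech^2y}{\tanh y}\,u\Big)^2dy . \]
Hence $w_*$ is a nonzero multiple of $|\tanh y|$, which is not orthogonal to $\sech y$. This is a contradiction. \qed

\medskip
We use two inverses of $L$. The first is approximate and loses derivatives, and the second is exact and loses powers of $\eps$.

\begin{lemma}\label{inv}
There are linear operators $Q$ and $T$ such that $LTg=g$ and, for every $j\ge0$,
\begin{align}
\|Qg\|_j+\eps^{-2}\|LQg-g\|_{*,j}&\le C\|g\|_{*,j+2}, \label{Q}\\
\|Tg\|_j&\le C\eps^{-1-j}\|g\|_{*,j}. \label{T}
\end{align}
\end{lemma}

\noindent{\bf Proof.}
Let $\tilde A=A+2k^2\ip\cdot ZZ$ and $\tilde L=\dt^2-b\,\dt-\tilde A$. By Lemma \ref{spec} and \eqref{fbound}, $\tilde A$ is uniformly coercive on $E$, and $\tilde A$ and its $t$-derivatives are uniformly bounded from $E$ to $E^*$. As $b\,\dt$ is skew, the Lax--Milgram theorem solves $\tilde Lv=g$ for $g\in L^2(\RR;E^*)$. The energy estimate persists with the weights $e^{\pm\delta|t-\tau|}$ for a fixed small $\delta$. Decomposing $g$ over unit intervals, and then taking difference quotients in $t$, we find that $\tilde Lv=g$ has a unique solution with $\|v\|_0<\infty$, and that
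\begin{equation}
\|v\|_j\le C\|g\|_{*,j}. \label{tilde}
\end{equation}
Put $z=\ip vZ$. For any scalar function $m(t)$,
\begin{equation}
\begin{split}
L(v+mZ)-g={}&(m''-bm'+k^2m+2k^2z)Z\\
&+2m'Z_t+m(Z_{tt}-bZ_t).
\end{split}\label{key}
\end{equation}
By \eqref{Z}, $[\dt^iz]\le C\eps\|v\|_i$. The choice $m=-2z$, that is, $Qg=v-2zZ$, therefore gives \eqref{Q}.

To construct $T$ we use the norm $|g|=\|g\|_{*,0}+[\ip gZ]$. Pairing $\tilde Lv=g$ with $Z$ gives
\[ z''-bz'-k^2z=\ip gZ+2\ip{v_t}{Z_t}+\ip v{Z_{tt}-bZ_t}. \]
Multiplying by $e^{-2\delta|t-\tau|}z$ and integrating, we obtain $[k^2z]\le C|g|$. We now solve
\begin{equation}
m''-bm'+k^2m=-2k^2z. \label{osc}
\end{equation}
For the homogeneous equation the quantity $\mathcal E=m'^2-bmm'+k^2m^2$, which is comparable to $m'^2+k^2m^2$, satisfies
\[ \mathcal E'=b\,\mathcal E+(k^2)'m^2\ge\big(1-C|\kappa'|-o(1)\big)\mathcal E . \]
Since $\kappa'\in L^1(\RR)$, it follows that $\mathcal E(t)\le Ce^{-(s-t)/2}\mathcal E(s)$ for $t\le s$. Duhamel's formula, integrated from $+\infty$, thus provides a solution of \eqref{osc} with
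\[ \sup_t\big(|m'|+k|m|\big)\le C|g|. \]
With this $m$ we have $\|v+mZ\|_0\le C|g|$. By \eqref{key}, \eqref{Z} and $\ip{Z_t}Z=0$,
\[ |L(v+mZ)-g|\le C\eps|g| . \]
A Neumann series now gives a right inverse $T$ with $\|Tg\|_0\le C|g|\le C\eps^{-1}\|g\|_{*,0}$.

Finally, $u=Tg$ satisfies $\tilde Lu=g-2k^2\ip uZZ$, and
\[ \|k^2\ip uZZ\|_{*,j+1}\le C\eps^{-1}\|u\|_j . \]
Estimate \eqref{T} follows from \eqref{tilde} by induction. \qed

\section{Existence of Analytic Arcades}
\label{existence}

\begin{theorem}\label{exist}
Let $\phi$ be as in Section \ref{equation}, satisfying \eqref{H1} and \eqref{H2}. For every sufficiently large $N$ there is a force-free arcade $B_N$ of the form \eqref{comp}, real analytic in a neighborhood of $\overline\Omega$, with $|B_N|\le Cr^{-2}$. For fixed $t_*>0$, the azimuthal angle swept out by the line with apex at $r=e^{t_*}$ converges as $N\to\infty$ to
\begin{equation}
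2\int_0^{t_*}\frac{h(t_*)\,dt}{\sqrt{h(t)^2-h(t_*)^2}}<\infty. \label{twist}
\end{equation}
\end{theorem}

\noindent{\bf Proof.}
Choose a smooth $\chi(t)$ equal to $1$ for $t\ge-t_0$ and to $0$ for $t\le-2t_0$. We shall find a zero of
\[ \N(U)=\G(U)-(1-\chi)\G(U_0), \]
which is then a solution of \eqref{main} for $t>-t_0$. By \eqref{res} and \eqref{point}, $\|\N(U_0)\|_{*,j}\le C\eps$ for every $j$.

If $j\ge1$ and $\|U-U_0\|_j\le C\eps$, then
\begin{equation}
\|f''(U)v_1v_2\|_{*,j}\le C\eps^{-1/2}\|v_1\|_j\|v_2\|_j. \label{quad}
\end{equation}
To see this, pair with an element of $E$ and use \eqref{point}, the bounds on $f^{(l)}(U)$, and
\[ \eps^{-3}\int e^{-c|y|}(\eps+|\mu|)^{3/2}d\mu\le C\eps^{-1/2}. \]
Derivatives falling on $f''(U)$ cost only powers of $1+|y|$. In each term at most one factor carries $j$ derivatives. That factor is estimated in $L^2$ in $t$, and the others in $L^\infty$.

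Let $L$ and $Q$ be the operators of Section \ref{linear} at $U_0$, and define $U_{n+1}=U_n-Q\N(U_n)$. Then
\[ \N(U_{n+1})=(I-LQ)\N(U_n)+f(U_{n+1})-f(U_n)-f'(U_0)(U_{n+1}-U_n). \]
From \eqref{Q} and \eqref{quad} we obtain by induction, for each fixed $n$ and all $j$,
\[ \|U_n-U_0\|_j\le C\eps,\qquad \|\N(U_n)\|_{*,j}\le C\eps^{1+n/2}. \]
Put $V=U_{18}$. It satisfies \eqref{adm}, so we may take the operator $T$ at $V$. Consider the map
\[ w\mapsto-T\big(\N(V)+f(V+w)-f(V)-f'(V)w\big) \]
on the ball $\|w\|_3\le\eps^5$. By \eqref{T} and \eqref{quad} its values have norm at most $C\eps^{11/2}$, and its Lipschitz constant is at most $C\eps^{1/2}$. Its fixed point gives a zero of $\N$ of the form
\begin{equation}
U=U_0+v,\qquad \|v\|_3\le C\eps. \label{sol}
\end{equation}

\medskip
\noindent{\bf\em Monotonicity of $\psi$}

Let $t\ge-t_0$. By \eqref{point} and \eqref{sol}, $v$ and $v_t$ are $O(\eps^{3/2})$ on the equator. Hence, uniformly in $t$,
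\begin{equation}
\psi_t(t,0)=\eps e^{-\eps t}\Big(\frac{h'(t)}{h(t)}+O(\eps^{1/2})\Big). \label{eqtr}
\end{equation}
Since $h'/h\to-1$ at infinity, \eqref{H2} shows that $\psi_t(t,0)<0$ for all $t\ge0$.

Next, \eqref{main} may be written as
\[ (1-\mu^2)v_{\mu\mu}=-\G(U_0)-v_{tt}+bv_t-\eps(1+\eps)v-f(U)+f(U_0). \]
Thus $|v_{\mu\mu}|\le C\eps^{-1/2}e^{-c|y|}+C\eps(1-\mu^2)^{-1/2}$. As $v$ is even, integration from $\mu=0$ gives
\begin{equation}
|v_\mu|\le C\eps^{1/2}\min(|y|,1). \label{vmu}
\end{equation}
For $0\le\mu\le\frac12$ we have
\[ -\partial_\mu U_0=\beta-\kappa(1-\tanh\kappa y)=\kappa\tanh\kappa y+O(\mu^2), \]
and for $\mu\ge\frac12$ we have $-\partial_\mu U_0=\beta+O(\eps)$. Since $\beta\ge c$, it follows that
\begin{equation}
c\min(y,1)\le-U_\mu\le C,\qquad 0\le\mu\le1. \label{mono}
\end{equation}

\medskip
\noindent{\bf\em Regularity and field lines}

By \eqref{mono} the function $\Psi=\psi/\rho^2$ is locally bounded. Regard $\rho$ as the radial variable in $\RR^4$. Off the axis, \eqref{gs} then becomes
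\[ \Delta\Psi+N\rho^{4N}\Psi^{2N+1}=0 \]
in $\RR^5$. The axis is a line, which is removable for bounded solutions. Analytic elliptic regularity shows that $\Psi$ is an analytic function of $\rho^2$ and $r\mu$. The field $B_N$ defined by \eqref{comp} is consequently analytic and force-free for $t>-t_0$. The bound $|B_N|\le Cr^{-2}$ follows from \eqref{U0}, \eqref{point}, \eqref{sol} and \eqref{mono}.

By \eqref{mono}, $B_r$ has the sign of $\mu$, and by \eqref{eqtr}, $B_\theta\ne0$ on the equator. So $B_N$ has no zeros in $\overline\Omega$. The function $\psi(t,0)$ decreases strictly to zero, and for each $t$ the function $\psi(t,\cdot)$ decreases strictly to zero on $[0,1]$. The level set $\psi=\psi(t_*,0)$ is therefore a single arc $\mu=\pm\mu_*(t)$, $0\le t\le t_*$, which meets the equator only at $t_*$. Field lines project onto these arcs, and so $B_N$ is an arcade.

Fix $t_*$. Along the northern half of the corresponding arc $y$ is bounded, by \eqref{eqtr} and \eqref{mono}, and \eqref{vmu} gives $-\psi_\mu=(1+o(1))\kappa\tanh\kappa y$. Computing $\psi(t,0)-\psi(t_*,0)$ from this formula and from \eqref{eqtr}, we find
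\[ \log\cosh\kappa y=(1+o(1))\log\frac{h(t)}{h(t_*)} \]
uniformly for $0\le t<t_*$. Hence $|\psi_\mu|/r=(1+o(1))(h(t)^2-h(t_*)^2)^{1/2}$. On the line $F(\psi)$ is constant, and its value at the apex tends to $h(t_*)$. Since
\[ \frac{d\varphi}{dt}=\frac{rF(\psi)}{(1-\mu^2)|\psi_\mu|}, \]
we obtain \eqref{twist}. The integral is finite by \eqref{H2}. \qed

\section{Comparison with the Open Field}
\label{energy}

Each $B_N$ is compared below with the open field determined by its own boundary flux.

\begin{theorem}\label{expand}
The fields of Theorem \ref{exist} converge in $L^2(\Omega)$ to $-\sgn(\mu)\nabla\phi$, and
\begin{equation}
W(B_N)-\Wo(B_N)=\frac{4\pi}N\int_0^\infty h(t)\log\frac{2h(t)}{h(0)}\,dt+o\Big(\frac1N\Big). \label{exp}
\end{equation}
\end{theorem}

\noindent{\bf Proof.}
Write $\tilde B=\sgn(\mu)B_N$, $P=-\nabla\phi_{B_N}$ and $P_0=-\nabla\phi$. With norms taken in $L^2(\Omega)$,
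\begin{equation}
W-\Wo=\tfrac12\|\tilde B-P_0\|^2-\tfrac12\|P-P_0\|^2+\int_\Omega P_0\cdot(\tilde B-P). \label{three}
\end{equation}

By \eqref{comp} the first term equals
\[ \pi\int_0^\infty\!\!\int_{-1}^1\Big((\psi-\psi_0)_\mu^2
+\frac{(\psi-\psi_0)_t^2+r^2F(\psi)^2}{1-\mu^2}\Big)e^{-t}\,d\mu\,dt . \]
From \eqref{U0} and \eqref{sol}, $(\psi-\psi_0)_t=O(\eps(1+t))$ in $H$, and
\[ (\psi-\psi_0)_\mu=\sgn(\mu)\,\kappa\,(1-\tanh\kappa|y|)+O(\eps(1+t))
\quad\text{in }L^2(d\mu). \]
The function $r^2F^2=\frac N{N+1}e^{-2\eps t}U^{2N+2}$ is bounded by $C(1-\mu^2)e^{-c|y|}$, and it tends to $\kappa^2\sech^2\kappa y$ for fixed $t$ and $y$. Since
\[ \int_\RR\big((1-\tanh|s|)^2+\sech^2s\big)ds=4\log2, \]
dominated convergence gives
\[ \tfrac12\|\tilde B-P_0\|^2=4\pi\eps\log2\int_0^\infty h\,dt+o(\eps). \]
This also proves the convergence in $L^2$.

On $\partial\Omega$ the radial component of $P-P_0$ is $-\sgn(\mu)(\psi-\psi_0)_\mu$, which is $O(\eps^{3/4})$ in $L^{4/3}$. Functions of finite Dirichlet integral which vanish at infinity have traces in $L^4(\partial\Omega)$. The second term in \eqref{three} is therefore $O(\eps^{3/2})$.

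For the third term we integrate by parts in each half of $\Omega$. The fields $\tilde B$ and $P$ have the same normal component on the sphere, and $P$ is tangent to the equatorial plane. The upward component of $B_N$ on that plane is $\psi_t/r^2$. Hence, by \eqref{eqtr},
\begin{align*}
\int_\Omega P_0\cdot(\tilde B-P)&=4\pi\int_0^\infty\phi(t,0)\,\psi_t(t,0)\,dt\\
&=4\pi\eps\int_0^\infty\phi(t,0)\frac{h'}h\,dt+o(\eps)
=4\pi\eps\int_0^\infty h\log\frac h{h(0)}\,dt+o(\eps),
\end{align*}
where the last step uses $\dt\phi(t,0)=-h$. Adding the three terms gives \eqref{exp}. \qed

\medskip
For the split monopole, which is the limit in \cite{LB}, we have $h=e^{-t}$ and the integral in \eqref{exp} is $\log2-1<0$. To reverse the sign, $h$ should stay near its boundary value for some distance before it decays. We arrange this by placing part of the flux near the poles.

\begin{theorem}\label{counter}
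There exist real analytic force-free arcades $B$ in $\overline\Omega$ such that
\[ \Wo(B)<W(B)<\infty . \]
\end{theorem}

\noindent{\bf Proof.}
Let $K=1+\sqrt2$ and let $e_3$ be the unit vector along the axis. For $0<a<1$ put
\[ \Theta_a(x)=\frac1K\Big(\frac1{|x|}+\frac1{\sqrt2}\sum_\pm\frac{|x|^2-a^2}{|x\pm ae_3|^3}\Big),
\qquad \phi(x)=\int_1^\infty\Theta_a(sx)\frac{ds}s . \]
The summands are Poisson kernels for the sphere of radius $a$. Thus $\Theta_a$ is positive and harmonic for $r>a$, and $r\Theta_a\to1$. So $\phi$ is harmonic there, $-r\phi_r=\Theta_a$, and \eqref{H1} holds. On the equator
\[ h(t)=\frac1{Ka}\,p\Big(\frac{e^t}a\Big),\qquad
p(r)=\frac1r+\frac{\sqrt2\,(r^2-1)}{(r^2+1)^{3/2}} . \]
We have $p(1)=1$ and
\[ r^2p'(r)=-1+\frac{\sqrt2\,r^3(5-r^2)}{(r^2+1)^{5/2}},\qquad
(r^2p')'=\frac{15\sqrt2\,r^2(1-r^2)}{(r^2+1)^{7/2}} . \]
Hence $p'(1)=0$ and $p'<0$ for $r>1$, which gives \eqref{H2}.

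As $a\to1$ the integral in \eqref{exp} tends to $J/K$, where
\[ J=\int_1^\infty p\log(2p)\,\frac{dr}r . \]
Let $g=\min(1,K/r)$, so that $0<p\le g\le1$ for $r\ge1$. By convexity of $s\log s$,
\[ p\log p\ge p\log g+p-g\ge g\log g+p-g . \]
The required integrals are elementary:
\[ \int_1^\infty p\,\frac{dr}r=3-\sqrt2\log K,\qquad
\int_1^\infty g\,\frac{dr}r=1+\log K,\qquad
\int_1^\infty g\log g\,\frac{dr}r=-1 . \]
Since $\log K<0.882$ and $\log2>0.69$,
\[ J\ge(1+\log2)(3-\sqrt2\log K)-2-\log K>1.69\cdot1.75-2.882>0 . \]
Fix $a<1$ so close to $1$ that the integral in \eqref{exp} is positive. By Theorems \ref{exist} and \ref{expand}, $B_N$ has the stated properties for all large $N$. \qed

\end{document}
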